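# Two-mode equations with controlled error for atomic Josephson junctions with one and two bosonic species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one or two Bose condensates in a one-dimensional double well and derive two-mode ordinary differential equations (ODEs) from the Gross-Pitaevskii equations (GPEs). The Hamiltonian contains the exact energies of the isolated wells and a tunneling amplitude given by the Wronskian of two different nonlinear ground states. We prove that the GPE dynamics obeys these ODEs up to terms of second order in the tunneling factor, for times exponentially long in the well separation. The interaction and the population imbalance need not be small, and no non-resonance condition is required. The collision-induced hopping of the extended Bose-Hubbard model is the first Taylor term of our amplitude. We obtain the self-trapped oscillations explicitly and show that, at fixed repulsion, that model can underestimate them by an exponentially large factor.

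## 1. Introduction

Bose-Einstein condensation in dilute gases [1] made it possible to study the Josephson effect with neutral atoms. A condensate in a double well was predicted to show both population oscillations and self-trapping [2], and both were observed [3]. The usual description retains one amplitude per well and species, so that a few ODEs replace the GPEs.

Much work has gone into the accuracy of this replacement. Ananikian and Bergeman [4] kept the overlaps between orbitals of different wells. Mazzarella, Moratti, Salasnich and Toigo [5] obtained such terms from an extended Bose-Hubbard (EBH) Hamiltonian for one and two species, and found numerically that they improve the agreement with the GPEs; see also [6]. The deformation of the orbitals with the populations enters the treatment of Zapata, Sols and Leggett [7], the nonlinear tight-binding scheme of Smerzi and Trombettoni [8], and the effective models of [9]. These are the closest predecessors of our Hamiltonian. They come without error bounds.

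The rigorous reductions known to us treat more restricted regimes. Sacchetti [10] and Bambusi and Sacchetti [11] take the nonlinearity small compared with the gap of one well. Marzuola and Weinstein [12], Goodman, Marzuola and Weinstein [13], and Pelinovsky and Phan [14] work near the symmetry-breaking bifurcation. None of these covers a junction whose interaction energy and chemical potential difference are both comparable with the gap.

Here we construct two-mode ODEs and prove error bounds that hold uniformly from zero interaction up to this regime. Section 2 specifies the system. Section 3 gives the Hamiltonian, first for one species and then for two, and relates it to the EBH model. In Section 4 we compare the ODEs with the GPEs. The main tool is a Lyapunov functional that counts Bogoliubov quasiparticles. Section 5 contains our conclusions.

## 2. The system

We start from the one-dimensional GPEs used in [5], with $M=1$ or $2$ species and $\hbar=m=1$. The total atom number is absorbed into the real symmetric coupling matrix $g$:

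$$i\psi_t=F(\psi):=-\tfrac12\psi''+(V_L+V_R)\psi+\mathcal N(\psi),\qquad \mathcal N(\psi)_j=\sum_k g_{jk}|\psi_k|^2\psi_j. \tag{1}$$

The wells are $V_{L,R}(x)=V(x\pm d/2)$, where $V$ is real, even, continuous and $O(e^{-2\nu|x|})$ with $\nu>0$. We put $\varepsilon=\max|g_{jk}|$. The Pöschl-Teller well of the examples in [5] is $V=-\operatorname{sech}^2x$, up to a depth correction $O(e^{-2d})$.

An isolated well with populations $n_j\ge0$ has even, positive, normalized orbitals $\phi_j(x;n)$ satisfying

$$h_j\phi_j=\mu_j\phi_j,\qquad h_j=-\tfrac12\partial_x^2+V+\sum_kg_{jk}n_k\phi_k^2,\qquad \mu_j=-\tfrac12\kappa_j^2<0. \tag{2}$$

We call this state *stable* if

$$\sum_j\int p_j(h_j-\mu_j)p_j+2\sum_{j,k}g_{jk}\sqrt{n_jn_k}\int\phi_j\phi_kp_jp_k>0 \tag{3}$$

for every nonzero real $p$ with $p_j\perp\phi_j$.

Throughout, $\mathcal K$ is a compact set of triples $(g,n_L,n_R)$ for which both wells carry stable states from one continuous family. We choose

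$$0<\kappa<\kappa'<\min\Big\{\nu,\ \min_{\mathcal K,\,j,\,\alpha}\kappa_j(n_\alpha)\Big\},\qquad \delta=e^{-\kappa d}, \tag{4}$$

where $\alpha=L,R$, and take $d$ large. All constants, including those in $O(\cdot)$ and $\lesssim$, are independent of $d$ and $t$ and uniform on a fixed small neighborhood of $\mathcal K$. The set $\mathcal K$ may contain $g=0$. Then any quantity that is smooth in the parameters and vanishes at $g=0$ is $O(\varepsilon)$.

**Lemma 1.** *(i) The family extends smoothly to a neighborhood of $\mathcal K$. The functions $\phi_j,\phi_j'$ and their parameter derivatives are $O(e^{-\kappa'|x|})$.*

*(ii) If $g$ is positive semidefinite and $\sum_k\max(g_{jk},0)\,n_k<-\int V$ for each $j$, then (2) has a unique solution, and it is stable.*

*Proof.* (i) Write (2) as $\phi_j=-(-\frac12\partial_x^2-\mu_j)^{-1}(V+\sum_kg_{jk}n_k\phi_k^2)\phi_j$, with $\|\phi_j\|=1$. In the $C^1$ space with weight $e^{\kappa'|x|}$, the linearization is Fredholm of index zero.

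A null vector $(\dot\phi,\dot\mu)$ has $\dot\phi_j\perp\phi_j$. Pairing the $j$th equation with $n_j\dot\phi_j$ and summing shows that the form (3) vanishes at $p_j=\sqrt{n_j}\,\dot\phi_j$. Hence $p=0$ and the coupling terms drop out. What remains is $(h_j-\mu_j)\dot\phi_j=\dot\mu_j\phi_j$, so the null vector is zero. The implicit function theorem applies.

(ii) Minimize the single-well energy $E$ under the constraints $\|u_j\|^2\le n_j$. The quartic integrand is nonnegative, so $E$ is weakly lower semicontinuous and has a nonnegative minimizer. The potential in $h_j$ has negative integral, so $h_j$ has a negative eigenvalue. An unsaturated constraint would force $h_j\ge0$, hence all constraints are saturated. This solves (2); when $n_j=0$, take for $\phi_j$ the ground state of $h_j$.

For real $\tilde u$ with the same populations,

$$E(\tilde u)-E(u)=\sum_j\int\tilde u_j(h_j-\mu_j)\tilde u_j+\tfrac12\sum_{j,k}g_{jk}\int(\tilde u_j^2-u_j^2)(\tilde u_k^2-u_k^2).$$

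This gives uniqueness, and (3) is immediate. ∎

If $V$ has a bound state, part (i) also gives stable states for all small $g$ of either sign.

## 3. The two-mode Hamiltonian

Let $\mathcal E(n)$ be the energy of the state (2), so that $\partial\mathcal E/\partial n_j=\mu_j$. We define

$$K_j(n_L,n_R)=-\tfrac12\big[\phi_j'(x;n_L)\,\phi_j(x;n_R)+\phi_j(x;n_L)\,\phi_j'(x;n_R)\big]_{x=d/2}. \tag{5}$$

This is a nonlinear version of the Bardeen-Herring surface formula [15]. For amplitudes $b=(b_L,b_R)\in\mathbb C^{2M}$ with $n_{\alpha j}=|b_{\alpha j}|^2$, our model is

$$H=\mathcal E(n_L)+\mathcal E(n_R)-2\sum_jK_j\operatorname{Re}(\bar b_{Lj}b_{Rj}),\qquad i\dot b=\frac{\partial H}{\partial\bar b}. \tag{6}$$

We write $N_j=n_{Lj}+n_{Rj}$, $z_j=(n_{Lj}-n_{Rj})/N_j$ and $\theta_j=\arg b_{Rj}-\arg b_{Lj}$. The chemical potential differences are $\Delta_j=\mu_j(n_L)-\mu_j(n_R)$.

### 3.1. Junctions with one bosonic species

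Equation (6) becomes

$$\dot z=-2K\sqrt{1-z^2}\sin\theta,\qquad \dot\theta=\Delta+\frac{2Kz\cos\theta}{\sqrt{1-z^2}}-2\,\partial_zK\,\sqrt{1-z^2}\cos\theta. \tag{7}$$

It includes three regimes:

- Rabi: $\varepsilon\lesssim K$;
- Josephson: $\varepsilon\gg K$ and $|\Delta|\lesssim\sqrt{\varepsilon K}$;
- deep self-trapping: $\Delta$ of order one.

For large $x$ one has $\phi=\mathcal A\,e^{-\kappa_1x}(1+O(e^{-2\kappa x}))$, and likewise for $\phi'$. Writing $\kappa_\alpha=\kappa_1(n_\alpha)$, we get

$$K=\tfrac12(\kappa_L+\kappa_R)\,\mathcal A_L\mathcal A_R\,e^{-(\kappa_L+\kappa_R)d/2}\,(1+O(\delta)). \tag{8}$$

To connect with [5], take $V=-\operatorname{sech}^2x$. The linear ground state is $\phi_0=\operatorname{sech}x/\sqrt2$, and the on-site interaction is $U=g\int\phi_0^4=g/3$. Lemma 1(ii) covers every imbalance when $0\le UN<2/3$, which includes the interaction strengths of all the single-species examples in [5].

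Direct substitution gives $(-\frac12\partial_x^2+V+\frac12)(\phi_0\ln\cosh x)=\phi_0-3\phi_0^3$. Therefore

$$\phi=\phi_0\,[1+Un(\ln\cosh x+\ln2-1)]+O(\varepsilon^2). \tag{9}$$

It follows that $\kappa_1=1-Un+O(\varepsilon^2)$ and $\mathcal A=\sqrt2(1-Un)+O(\varepsilon^2)$. Second-order perturbation theory and (8) then give

$$\mathcal E=-\frac n2+\frac{Un^2}2-\frac{U^2n^3}6+O(\varepsilon^3),\qquad K=2e^{-d}\exp\Big[\frac{d-3}2\,UN+O(\varepsilon^2d+\delta)\Big]. \tag{10}$$

To leading order in $e^{-d}$, the overlap integrals of [5] give the bare hopping $K^0=2e^{-d}$ and the collision-induced hopping $K_c=-(d-3)Ue^{-d}$. Their combination $K^0-K_cN$ is exactly the first-order Taylor polynomial of the exponential in (10). This explains why $K_c$ helps.

The EBH model lacks the cubic term of $\mathcal E$. That term is a correction of the same relative order in $UN$, since it changes $\Delta=UNz$ into

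$$\Delta=UNz\,[1-UN/2+O(\varepsilon^2)].$$

### 3.2. Junctions with two bosonic species

Now (6) reads

$$\begin{aligned}\dot z_j&=-2K_j\sqrt{1-z_j^2}\,\sin\theta_j,\\ \dot\theta_j&=\Delta_j+\frac{2K_jz_j\cos\theta_j}{\sqrt{1-z_j^2}}-\frac2{N_j}\sum_kN_k\frac{\partial K_k}{\partial z_j}\sqrt{1-z_k^2}\,\cos\theta_k.\end{aligned} \tag{11}$$

Formula (8) holds for each species. For the Pöschl-Teller well put $U_{jk}=g_{jk}/3$. Then (9) holds for $\phi_j$ with $Un$ replaced by $\sum_kU_{jk}n_k$, and

$$\begin{aligned}\mathcal E&=-\frac12\sum_jn_j+\frac12\sum_{j,k}U_{jk}n_jn_k-\frac16\sum_jn_j\Big(\sum_kU_{jk}n_k\Big)^2+O(\varepsilon^3),\\ K_j&=2e^{-d}\exp\Big[\frac{d-3}2\sum_kU_{jk}N_k+O(\varepsilon^2d+\delta)\Big].\end{aligned} \tag{12}$$

The linear term of $K_j$ reproduces both the intra-species and the inter-species collision-induced hopping of [5]. The pair hopping and inter-well interaction of that model are $O(\varepsilon de^{-2d})$, which is below the error of the next section.

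## 4. Gross-Pitaevskii dynamics: comparison with the two-mode equations

### 4.1. Results

Let $\|\cdot\|$ be the $L^2$ norm. The two-mode wave function is $\Phi(b)=u_L+u_R$, with $u_{\alpha j}=b_{\alpha j}\,\phi_j(x\pm d/2;n_\alpha)$. We also need the physical population of the left half-line and the population in an orbital tail:

$$P_j(t)=\int_{-\infty}^0|\psi_j|^2,\qquad m_j(n)=n_j\int_{d/2}^\infty\phi_j^2=O(\delta).$$

Let $\Sigma(n)$ be the set of Bogoliubov frequencies of one well, defined in Section 4.2. It omits an interval around zero. Our estimates improve under the optional non-resonance condition

$$\Delta_j\notin\Sigma(n_\alpha),\qquad |\mu_k(n_\alpha)|-|\Delta_j|>\kappa^2/2\qquad\text{for all }j,k,\alpha. \tag{13}$$

This condition holds near balanced populations at any coupling. It also holds at every imbalance when $\varepsilon$ is below a threshold independent of $d$.

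**Theorem 1.** *Let $(g,n(b^0))\in\mathcal K$. Let $\psi(0)\in H^2$ satisfy $\|\psi(0)\|_{H^1}\le C_0$ and $\|\psi(0)-\Phi(b^0)\|\le C_0\delta$. There are $c>0$ and, for large $d$, a $C^1$ curve $b(t)$ with $|b(0)-b^0|\lesssim\delta$ that has the following property. As long as $(g,n(b))$ stays within distance $c$ of $\mathcal K$ and*

$$\delta\,\Theta\,(\Theta+\varepsilon t)\le c,\qquad\text{where}\quad\Theta(t)=1+\delta t+\int_0^t|\Delta(b)|\,dt', \tag{14}$$

*one has*

$$\|\psi-\Phi(b)\|\lesssim\delta\,\Theta, \tag{15}$$

$$|i\dot b-\partial H/\partial\bar b|\lesssim\delta^2\Theta^2, \tag{16}$$

$$|P_j-n_{Lj}+m_j(n_L)-m_j(n_R)|\lesssim\delta^{3/2}\Theta. \tag{17}$$

*If (13) holds on $\mathcal K$, the integral may be dropped from $\Theta$.*

Since $|\Delta|\lesssim\varepsilon$, condition (14) always allows $t\le c'\delta^{-1/2}/(\varepsilon+\delta)$ for a small $c'>0$. Under (13) it allows $t\le c'/\delta$, with error $O(\delta^2)$ in (16).

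We can also compare $\psi$ with a single exact solution of the ODEs.

**Theorem 2.** *Take the same initial data. Let $\beta$ solve (6) with $\beta(0)=b^0$, and suppose that $(g,n(\beta))\in\mathcal K$ on $[0,t_*]$. Let $K_*\in[\delta^{9/8},1]$ bound all $|K_j|$ along $\beta$, and put $\omega=\sqrt{K_*(K_*+\varepsilon)}$. There is $\sigma>0$ such that, if $\omega t_*\le\sigma d$ and $\int_0^{t_*}|\Delta(\beta)|\,dt\le\delta^{-1/8}$, then on $[0,t_*]$*

$$\|\psi-\Phi(\beta)\|\lesssim\delta^{1/3},\qquad \big|P_j-|\beta_{Lj}|^2\big|\lesssim\delta^{1/3}K_*/\omega. \tag{18}$$

In the Rabi and Josephson regimes, if $\nu\ge\min\kappa_j$, one can shrink $\mathcal K$ and take $\kappa$ close to $\min\kappa_j$. Then $K_*$ can be taken of the order of the largest tunneling amplitude. The associated frequency is of order $\omega$ and the population amplitude is of order $K_*/\omega$. Thus (18) gives an exponentially small relative error over a number of periods proportional to $d$.

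For deep self-trapping we have an explicit law.

**Corollary.** *Fix $g$ and $b^0$, and let $\Delta_j\ne0$. With all coefficients evaluated at $b^0$, for $0\le t\le\delta^{-1/4}$,*

$$P_j(t)-P_j(0)=\frac{2K_j\sqrt{n_{Lj}n_{Rj}}}{\Delta_j}\big[\cos(\theta_j+\Delta_jt)-\cos\theta_j\big]+O\big(\delta^{3/2}(1+t)\big). \tag{19}$$

*Moreover, $P_j(t)-P_j(0)=O(\delta^{1/2})$ for $t\le c'\delta^{-1/2}$. Under (13), it is $O(\delta)$ for $t\le c'/\delta$.*

The proof uses modulation theory with symplectic orthogonality [16]. The difficulty is to bound the remainder. A self-trapped state has excess energy of order one, so energy conservation gives no smallness. Localized energy functionals, as used for multi-solitons [17], produce a flux term proportional to $\Delta$, which has no definite sign here. We use instead the number of Bogoliubov quasiparticles, which far from a well equals the $L^2$ norm whatever the chemical potential.

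### 4.2. The quasiparticle number of one well

We regard $L^2(\mathbb R;\mathbb C^M)$ and $\mathbb C^M$ as real Hilbert spaces, with $(f,f')=\operatorname{Re}\int\bar f\cdot f'$. The symbol $D$ denotes the real derivative.

For $a\in\mathbb C^M$ put $u_j=a_j\phi_j(x;n)$ with $n_j=|a_j|^2$. Let $\mu=\operatorname{diag}(\mu_j)$ and $X(a)=-i\mu a=-\frac i2\nabla\mathcal E$. Let $F_0$ be the right side of (1) with the single well $V$. Then

$$F_0(u)=\mu u=i\,Du\,X,\qquad (i\,Du\,\xi,\,Du\,\xi')=(i\xi,\xi'). \tag{20}$$

The second identity holds because the variations of $\phi_j$ are real and orthogonal to $\phi_j$. Define

$$W=V+D\mathcal N(u),\qquad\mathcal L_0=-\tfrac12\partial_x^2-\mu,\qquad\mathcal L=\mathcal L_0+W,\qquad A=-i\mathcal L.$$

Let $T$ be the range of $Du$, let $S=\{w:(iw,T)=0\}$, and let $\Pi$ project onto $T$ along $S$. One has $i\Pi=\Pi^*i$.

Differentiating $F_0(u)=\mu u$ gives $\mathcal L\,Du\,\xi=(D\mu\,\xi)u$. So $A$ preserves $T$ and, since $\mathcal L$ is symmetric, also $S$. We define $\Sigma(n)$ as the set of real $\lambda$ for which $i\lambda$ is in the spectrum of the complexification of $A|_S$. All these objects are covariant under $a\mapsto e^{i\vartheta}a$, with $\vartheta$ real and diagonal.

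The operator $\mathcal L$ is coercive on $S$. To see this, take $a_j\ge0$ and write $w=p+iq\in S$.

- The real part satisfies $p_j\perp\phi_j$ and contributes the form (3). This form is coercive because it is positive and its essential spectrum is positive.
- The imaginary part contributes $\sum_j(q_j,(h_j-\mu_j)q_j)$, which controls $q$ modulo the vectors $\phi_j\mathbf e_j$. Those components are controlled in turn by the conditions $q\perp\partial u/\partial\operatorname{Re}a_k$, since $(\partial u/\partial\operatorname{Re}a_k,\phi_j\mathbf e_j)=\delta_{jk}$.

Put $\chi=e^{\kappa|x|}$.

**Lemma 2.** *There is a covariant, bounded, symmetric operator $Q(a)=1+\Gamma(a)$ such that:*

1. *$Q\ge c>0$;*
2. *$\|\chi\Gamma\chi\|+\|\chi(D\Gamma)\chi\|\lesssim\varepsilon$;*
3. *for $v\in H^2$ and $\tau\in T$, one has $|(Qv,Av)|\lesssim\|v\|\,\|\Pi v\|$ and $|(Qv,\tau)|\lesssim\|\tau\|\,\|\Pi v\|$.*

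*Proof.* Remove the zero modes by setting

$$\tilde{\mathcal L}=(1-\Pi)^*\mathcal L(1-\Pi)+\Pi^*\Pi=:\mathcal L_0+B.$$

Then $\tilde{\mathcal L}\ge c$. By Lemma 1, $\chi B\chi$ is bounded and smooth in $(g,a)$. The operator $\tilde A=-i\tilde{\mathcal L}=A(1-\Pi)-\Pi i\Pi$ commutes with $\Pi$.

For real $\lambda$ let $R(\lambda)=(\tilde{\mathcal L}+i\lambda)^{-1}$, so that $R(\lambda)^*=R(-\lambda)$. Define

$$Q=\frac1\pi\int_0^\infty(-i)\,[R(\lambda)+R(-\lambda)]\,i\;d\lambda. \tag{21}$$

This is the standard invariant quadratic form of a positive linear Hamiltonian system. What we need is its localization.

If $\tilde{\mathcal L}$ is replaced by a positive operator that commutes with $i$, the integral converges strongly to $1$. This applies to $\mathcal L_0$, whose resolvent we call $R_0$. Hence $\Gamma=\pi^{-1}\int_{\mathbb R}(-i)(R-R_0)\,i\,d\lambda$, where

$$R-R_0=-R_0BR_0+R_0BRBR_0. \tag{22}$$

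The kernel of $R_0$ is $e^{-k|x-y|}/k$, with $k^2=\kappa_j^2+2i\lambda$ and $\operatorname{Re}k\ge\max(\kappa_j,|k|/\sqrt2)$. The Schur test gives $\|\chi^{\pm1}R_0\chi^{\mp1}\|\lesssim(1+|\lambda|)^{-1}$. Also $\|R\|\lesssim1$, by coercivity.

Thus $\chi(R-R_0)\chi$ and its parameter derivatives are $O((1+|\lambda|)^{-2})$, and $\chi\Gamma\chi$ is smooth in $(g,a)$. At $g=0$, $\tilde{\mathcal L}$ commutes with $i$, so $\Gamma=0$ for every $a$. This proves 2.

For $f\ne0$ we have $(f,Rf)=(Rf,\tilde{\mathcal L}Rf)>0$, so $(f,Qf)>0$. By (22), $\Gamma$ is compact. Hence $Q\ge c$, uniformly by continuity in the parameters. This proves 1.

Finally, $R\tilde{\mathcal L}=1-\lambda Ri$ gives

$$(v,-iRi\,\tilde Av)=-\lambda\,(iv,R(\lambda)\,iv),$$

which is odd in $\lambda$. Therefore $(Qv,\tilde Av)=0$. Since $A-\tilde A=(A+\Pi i)\Pi$, the first bound in 3 follows. Moreover, $-iRi=-i(\tilde A+\lambda)^{-1}$ maps $S$ into $iS$, which is orthogonal to $T$. This gives the second bound. ∎

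### 4.3. Derivation of the two-mode equations

Subscripts $L,R$ now denote the objects of Section 4.2 translated to the two wells, and $X=(X_L,X_R)$. Since $\mathcal N$ is a homogeneous cubic polynomial, we have exactly

$$F(\Phi)=i\,D\Phi\,X+r,\qquad r=r_L+r_R,\qquad r_L=W_Lu_R,\quad r_R=W_Ru_L. \tag{23}$$

Lemma 1 gives $\|\chi_\alpha r_\alpha\|+\|\chi_\alpha Dr_\alpha\|\lesssim\delta$. We will repeatedly use $\chi_L^{-1}\chi_R^{-1}\le\delta$.

The solution of (1) is global and belongs to $C(H^2)\cap C^1(L^2)$ [18]. Conservation of mass and energy bounds it uniformly in $H^1$, hence in $L^\infty$.

By (20), $(iD\Phi\,\xi,D\Phi\,\xi')=(i\xi,\xi')+O(\delta)|\xi||\xi'|$. The implicit function theorem therefore gives a decomposition

$$\psi=\Phi(a(t))+w,\qquad w\in S_L\cap S_R,\qquad |a(0)-b^0|+\|w(0)\|\lesssim\delta.$$

We work on the maximal interval on which the parameters stay near $\mathcal K$ and $\|w\|\le\delta^{1/2}$. With $e=\dot a-X(a)$,

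$$iw_t=DF(\Phi)w+r-i\,D\Phi\,e+\mathcal N_2,\qquad|\mathcal N_2|\lesssim\varepsilon|w|^2. \tag{24}$$

Differentiate the constraint $(iw,D\Phi\,\xi)=0$ in time, and differentiate (23) in the direction $\xi$. The terms containing $D^2\Phi(X,\xi)$ cancel, leaving

$$(iD\Phi\,e,D\Phi\,\xi)-(iw,D^2\Phi(e,\xi))=(r,D\Phi\,\xi)+(w,Dr\,\xi)+(\mathcal N_2,D\Phi\,\xi).$$

Define $y_\alpha\in\mathbb C^M$ by $(y_\alpha,\xi)=(r_\alpha,Du_\alpha\,\xi)$. We conclude that

$$|e|\lesssim\delta,\qquad ie=y+O(\delta^2+\|w\|^2). \tag{25}$$

A change of variables turns $y$ into the gradient of the tunneling energy. Let $(\cdot,\cdot)_-$ denote the inner product over $x<0$. Define $s_L(a)$ by

$$(is_L,\xi)=(iu_R,\,Du_L\,\xi)_-\,,$$

and define $s_R$ by reflection. Both $s$ and $Ds$ are $O(\delta)$.

Let $D_X$ be the derivative along $X$, and put $\tau=Du_L\,\xi$. By (20),

$$D_Xu_R=-iF_R(u_R),\qquad D_X\tau=-i(-\tfrac12\partial_x^2+W_L)\tau-Du_L\,DX_L\,\xi.$$

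Because $X$ is Hamiltonian, $-(is_L,DX_L\,\xi)=(iDX_L\,s_L,\xi)$. Hence

$$\big(i(D_Xs_L-DX_L\,s_L),\xi\big)=(F_R(u_R),\tau)_--\big(u_R,(-\tfrac12\partial_x^2+W_L)\tau\big)_-.$$

The right side has three contributions.

- The kinetic terms integrate by parts to $\frac12\operatorname{Re}[\bar u_R\cdot\tau'-\bar u_R'\cdot\tau]_{x=0}$.
- The potential and cubic terms of $F_R$ contribute $O(\delta^2)$.
- The last term is $-(r_L,\tau)_-=-(y_L,\xi)+O(\delta^2)$.

The boundary term is the derivative with respect to $a_L$ of

$$J(a)=\tfrac12\operatorname{Re}[\bar u_R\cdot u_L'-\bar u_R'\cdot u_L]_{x=0}=-\sum_jK_j\operatorname{Re}(\bar a_{Lj}a_{Rj}).$$

The right well is treated in the same way, so

$$i(D_Xs-DX\,s)=\nabla J-y+O(\delta^2). \tag{26}$$

Now set $b=a+s(a)$. In the combination of (25) and (26), $y$ cancels:

$$i\dot b=iX(b)+\nabla J(b)+O(\delta^2+\|w\|^2)=\frac{\partial H}{\partial\bar b}+O(\delta^2+\|w\|^2). \tag{27}$$

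The same variables describe the physical populations. Take $\xi=ia_{Lj}\mathbf e_j$ in the constraint and in the definition of $s_L$. This gives

$$(w_j,u_{Lj})=0,\qquad |b_{Lj}|^2=|a_{Lj}|^2+2(u_{Rj},u_{Lj})_-+O(\delta^2).$$

Each orbital has norm $O(\delta^{1/2})$ on the opposite half-line. Expanding $|\psi_j|^2$, we obtain

$$P_j=|b_{Lj}|^2-m_j(n_L)+m_j(n_R)+O(\delta^2+\delta^{1/2}\|w\|+\|w\|^2). \tag{28}$$

Theorem 1 is thus reduced to the bound $\|w\|\lesssim\delta\,\Theta$.

### 4.4. Control of the remainder

We first subtract the response of each well to the tail of the other. Put $\hat\Delta_j=\Delta_j$ if (13) is assumed, and $\hat\Delta_j=0$ otherwise. Write

$$(1-\Pi_L)(-ir_L)=\sum_j\rho_j(a_{Rj}),$$

where the maps $\rho_j:\mathbb C\to S_L$ are real-linear and depend on $a_L$ and $n_R$. We solve

$$\eta_j(i\hat\Delta_j\zeta)-A_L\eta_j(\zeta)=\rho_j(\zeta),\qquad\zeta\in\mathbb C, \tag{29}$$

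for real-linear maps $\eta_j:\mathbb C\to S_L$.

After complexification, with a new imaginary unit $I$, solving (29) amounts to inverting $I\hat\Delta_j-\hat A$, where $\hat A=A_L(1-\Pi_L)+\Pi_L$. This operator is invertible by (13), or by coercivity when $\hat\Delta_j=0$.

The inverse is also bounded in the norm $\|\chi_L\cdot\|$. Indeed, $\chi_L(\hat A+i\mathcal L_0)\chi_L$ is bounded, and the kernels of $(\mathcal L_0\pm\hat\Delta_j)^{-1}$ decay faster than $e^{-\kappa|x-y|}$. The resolvent identity gives the weighted bound, together with bounds on parameter derivatives. Therefore $\eta_L=\sum_j\eta_j(a_{Rj})$ satisfies

$$\|\chi_L\eta_L\|+\|\chi_LD\eta_L\|\lesssim\delta.$$

Decompose $X=(-i\mu_La_L,-i\mu_La_R)+(0,i\Delta a_R)$. Covariance under the first, simultaneous rotation gives

$$D_X\eta_L=-i\mu_L\eta_L+\sum_j\eta_j(i\Delta_ja_{Rj}). \tag{30}$$

Define $\eta_R$ by reflection, and put $v=w-\eta_L-\eta_R$. Then $\|\Pi_\alpha v\|\lesssim\delta^2$. We also have $-iDF(\Phi)\eta_\alpha=(A_\alpha-i\mu_\alpha)\eta_\alpha+O(\delta^2)$ in $L^2$. Equations (24), (29) and (30) yield

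$$v_t=-iDF(\Phi)v+\tau_L+\tau_R+f. \tag{31}$$

Here $\tau_\alpha=\Pi_\alpha(-ir_\alpha)-Du_\alpha e_\alpha$ lies in $T_\alpha$ and has norm $O(\delta)$, while

$$\|f\|\lesssim\delta|\Delta-\hat\Delta|+\delta^2+\|\mathcal N_2\|.$$

Our Lyapunov functional is $(v,\mathcal Qv)$, with

$$\mathcal Q=1+\Gamma_L+\Gamma_R.$$

Up to an operator of norm $O(\delta^{1/2})$, each $\Gamma_\alpha$ acts only on its own half-line. Lemma 2 therefore gives $\mathcal Q\ge c/2$.

We now estimate the terms of $\frac12\frac d{dt}(v,\mathcal Qv)$.

*Linear term.* We have $DF(\Phi)=-\frac12\partial_x^2+W_L+W_R+O(\varepsilon\delta)$ and $(v,iv'')=0$. Also $\|\Gamma_L\,iW_R\|+\|\Gamma_R\,iW_L\|\lesssim\varepsilon\delta$. Hence

$$(\mathcal Qv,-iDF(\Phi)v)=\sum_\alpha\big[(Q_\alpha v,A_\alpha v)-(\Gamma_\alpha v,i\mu_\alpha v)\big]+O(\varepsilon\delta\|v\|^2).$$

By Lemma 2, $(Q_\alpha v,A_\alpha v)=O(\delta^2\|v\|)$.

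*Time dependence of $\mathcal Q$.* Covariance gives $D_X\Gamma_\alpha=[-i\mu_\alpha,\Gamma_\alpha]$. Thus

$$\tfrac12(v,\dot\Gamma_\alpha v)=(\Gamma_\alpha v,i\mu_\alpha v)+O(\varepsilon\delta\|v\|^2).$$

This cancels the chemical potential term above, separately in each well.

*Tangent terms.* Lemma 2 gives

$$(\mathcal Qv,\tau_L)=(Q_Lv,\tau_L)+(\Gamma_Rv,\tau_L)=O(\delta^3+\delta^2\|v\|),$$

and likewise for $\tau_R$.

Collecting these estimates, $q=[(v,\mathcal Qv)+\delta^2]^{1/2}$ satisfies

$$\dot q\lesssim\varepsilon\delta\,q+\delta|\Delta-\hat\Delta|+\delta^2+\|\mathcal N_2\|. \tag{32}$$

To bound $\mathcal N_2$, we use the one-dimensional Strichartz estimate [18]. If $iw_t+\frac12w''=G$ on an interval starting at $t_0$, then

$$\|w\|_{L^4_tL^\infty_x}\lesssim\|w(t_0)\|+\|G\|_{L^1_tL^2_x}.$$

In (24) we have $\|G\|\lesssim\|w\|+\delta$. Put $Z(t)=\delta+\sup_{t'\le t}\|w(t')\|$. Summing over unit time intervals gives

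$$\int_0^t\|\mathcal N_2\|\lesssim\varepsilon\int_0^t\|w\|_\infty\|w\|\lesssim\varepsilon(1+t)Z^2.$$

By (14), $\varepsilon\delta t\le c$. Also $|\Delta(a)-\Delta(b)|\lesssim\delta$. Integrating (32), we find

$$Z\le C\delta\,\Theta+C\varepsilon(1+t)Z^2.$$

For small $c$ in (14), a continuity argument gives $Z\le2C\delta\,\Theta\le\frac12\delta^{1/2}$. The assumption $\|w\|\le\delta^{1/2}$ is therefore never violated. This proves (15), and (27) and (28) give (16) and (17). Theorem 1 is proved. ∎

### 4.5. Trajectories and self-trapping

The terms of (6) that contain $\mu_j$ or derivatives of $K_j$ do not change the moduli of the amplitudes. So (16) implies

$$\dot n_{Lj}=-2K_j\operatorname{Im}(\bar b_{Lj}b_{Rj})+O(\delta^2\Theta^2), \tag{33}$$

with the opposite sign for $n_{Rj}$.

*Proof of Theorem 2.* Put $E_1=|b-\beta|$ and $E_2=|n(b)-n(\beta)|$. The $n$-derivatives of $\mu_j$ are $O(\varepsilon)$, and those of $K_j$ are $O(\varepsilon\delta)$. The common rotation $-i\mu(n(\beta))(b-\beta)$ does not change $E_1$. Hence

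$$\dot E_1\lesssim\varepsilon E_2+(K_*+\varepsilon\delta)E_1+\delta^2\Theta^2,\qquad\dot E_2\lesssim K_*E_1+\varepsilon\delta E_2+\delta^2\Theta^2.$$

Let $Y=E_1+(\omega/K_*)E_2$. Then $Y(0)\lesssim\delta^{7/16}$ and

$$\dot Y\lesssim\omega\,(Y+\delta^2\Theta^2/K_*).$$

As long as $Y\le\delta^{1/3}$, we have $|\Delta(b)-\Delta(\beta)|\lesssim\omega Y$. The hypotheses then give $\Theta\lesssim d\,\delta^{-1/8}$ and $\varepsilon t\lesssim d\,\delta^{-9/16}$, so (14) holds. Gronwall's inequality yields

$$Y\lesssim(\delta^{7/16}+d^2\delta^{5/8})\,e^{C\sigma d}.$$

For small $\sigma$ this is $o(\delta^{1/3})$, which closes the argument. The bounds (18) follow from (15), (17) and $K_*/\omega\gtrsim\delta^{9/16}$. ∎

*Proof of the Corollary.* For $t\le c'\delta^{-1/2}$ we have $\Theta\lesssim1+t$. By (33), $|n(t)-n(b^0)|\lesssim\delta(1+t)$. Together with (17), this gives the bound $O(\delta^{1/2})$.

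By (16), $|b-e^{-i\mu t}b^0|\lesssim\delta(1+t)^2$, with $\mu$ evaluated at $b^0$. Insert this into (33) and integrate. The resulting error is $O(\delta^2(1+t)^3)$, which is $O(\delta^{3/2}(1+t))$ for $t\le\delta^{-1/4}$. With (17), this proves (19).

Under (13), $\Theta\lesssim1$ for $t\le c'/\delta$. The populations then change by $O(c')$, so $\Delta_j$ stays away from zero. By (16) and (33), the quantity

$$n_{Lj}-(2K_j/\Delta_j)\operatorname{Re}(\bar b_{Lj}b_{Rj})$$

has time derivative $O(\delta^2)$. This gives the last claim. ∎

We can now quantify the gain over the EBH model. Take one species in the Pöschl-Teller well, with fixed $0<UN<2/3$ and both wells populated. Suppose that $\Delta\ne0$ and that $\kappa_L,\kappa_R$ differ by less than a factor of two.

We may then choose $\kappa$ so that $K\gg\delta^{3/2}$. By (8) and (19), the GPE imbalance oscillates with period $2\pi/|\Delta|$ and with amplitude of exact order $e^{-(\kappa_L+\kappa_R)d/2}$. Our ODEs reproduce this oscillation with exponentially small relative error.

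The ODEs of [5] instead give $|\dot z|=O(de^{-d})$, because all their inter-well coefficients obey this bound. Repulsion makes $\kappa_L,\kappa_R<1$. Hence they underestimate the oscillation by a factor at least of order

$$d^{-1}\exp\big[\big(1-\tfrac12(\kappa_L+\kappa_R)\big)d\big],$$

which grows exponentially with the separation.

## 5. Conclusions

We have derived the two-mode Hamiltonian (6) for junctions with one and two species and proved that it governs the GPE dynamics. A single estimate covers the Rabi and Josephson regimes and deep self-trapping, at any interaction for which the isolated wells are stable. It remains valid when the chemical potential difference resonates with a Bogoliubov mode. At weak coupling, the model recovers the collision-induced hopping of [5] and supplies the three-body term missing there. At fixed coupling, it corrects the tunneling exponent itself.

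The results concern the one-dimensional mean-field equations at large separation. We have not computed the constants, so we claim no numerical bound at a particular $d$. When the interaction is comparable with the tunneling, the almost-invariance times of [11] are longer than ours; our gain is the range of interactions and the explicit equations. Pair hopping enters at the order of our error, and its true coefficient is not determined here.
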